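\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ad}{Ad}

\title{Higher Lefschetz formulas without cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a countable group acting properly and isometrically on a manifold $M$ of bounded geometry. The quotient need not be compact. We compute the pairing of the index class of an invariant Dirac operator with cyclic cocycles of $\mathbb C\Gamma$ supported on a conjugacy class $\langle\gamma\rangle$, under an integrability condition that makes the pairing converge. For $\gamma$ of finite order this extends the higher Lefschetz formula of Piazza, Posthuma, Song and Tang. Elements of infinite order, which contribute nothing for cocompact actions, can now contribute through fixed points at infinity. We give a local formula for this contribution when a power of $\gamma$ is unipotent at infinity, as happens for all parabolic elements of lattices in semisimple Lie groups.
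\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the formulas discussed here is the Atiyah--Segal--Singer theorem \cite{AS}. Let $M$ be a closed spin manifold of even dimension $n$, and let $D$ be its Dirac operator twisted by a bundle $V$. Let $\gamma$ be an isometry that lifts to the spinors and to $V$. The supertrace of $\gamma$ on the kernel of $D$ is the integral over $M^\gamma$ of $(-i)^{(n-a)/2}AS_\gamma(D)$, where $a=\dim M^\gamma$ and
\begin{equation}\label{eq:AS}
AS_\gamma(D)={\det}^{\frac12}\Big(\frac{\mathsf R^T/2}{\sinh(\mathsf R^T/2)}\Big)\wedge{\det}^{-\frac12}\big(1-\gamma e^{-\mathsf R^N}\big)\wedge\tr\big(\gamma e^{-\mathsf F}\big).
\end{equation}
Here $\mathsf R^T$, $\mathsf R^N$ and $\mathsf F$ are the curvatures of $TM^\gamma$, of the normal bundle and of $V$, each divided by $2\pi i$.

Suppose next that a discrete group $\Gamma$ acts properly and {\bf cocompactly} on $M$. The index of $D$ is then a $K$-theory class, which can be paired with cyclic cocycles of $\mathbb C\Gamma$ supported on a conjugacy class $\langle\gamma\rangle$. For $\gamma=e$ the pairing was computed by Atiyah \cite{At}, Connes--Moscovici \cite{CM} and Pflaum--Posthuma--Tang \cite{PPT}. For $\gamma\neq e$ and degree zero it was computed by Wang--Wang \cite{WW}. Piazza, Posthuma, Song and Tang \cite{PPST} proved a {\bf higher Lefschetz formula} in all degrees; related formulas appear in \cite{Pe,CWW}. The pairing is an integral over $M^\gamma$, and it vanishes when $\gamma$ has infinite order.

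Cocompactness excludes many natural examples, beginning with $SL(2,\mathbb Z)$ acting on the hyperbolic plane. Several results are known without it. Cheeger and Gromov \cite{CG} treated the von Neumann trace for quotients of finite volume. Roe \cite{Ro1,Ro2} treated averaged traces and coarse cocycles, and Hochs \cite{Ho} proved an averaged Lefschetz formula in degree zero. On locally symmetric spaces, cusp contributions in degree zero can be obtained from the Selberg trace formula \cite{BM,So}. Guo, Hochs and Wang \cite{GHW} interpret such contributions $K$-theoretically in real rank one, and also treat the higher orbital integrals of semisimple elements of the ambient Lie group.

\medskip
\noindent
{\em We prove the higher Lefschetz formula without cocompactness, and we compute the new terms that come from elements of infinite order.}

\medskip
From now on $M$ is a spin manifold of even dimension $n\geq2$ with spinor bundle $\mathcal S$, and $V$ is a Hermitian bundle with unitary connection. We assume {\em bounded geometry}: the injectivity radius is positive, and the curvatures of $M$ and $V$ are bounded together with all their covariant derivatives. A countable group $\Gamma$ acts properly and preserves all these structures. The Dirac operator $D$ on $E=\mathcal S\otimes V$ has an index class
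\[
\Ind(D)\in K_0(\mathcal A^b_\Gamma),
\]
where $\mathcal A^b_\Gamma$ is the algebra of invariant kernels of finite propagation with all derivatives bounded. For a cocompact action this is the compactly supported index class of \cite{PPST}.

Fix $\gamma\in\Gamma$, with centralizer $Z$, and put
\[
d_\gamma(x)=d(x,\gamma x),\qquad T_R=\{x\in M: d_\gamma(x)\leq R\}.
\]
Lott's complex $\mathscr C^k_\gamma(\Gamma)$ \cite{Lo} consists of the antisymmetric functions $c$ on $\Gamma^{k+1}$ that are invariant under the diagonal left action of $Z$ and under left multiplication by $\gamma$ in each variable separately. Its differential is the usual homogeneous one. A cocycle $c$ determines a cyclic cocycle $\tau_c$ on $\mathbb C\Gamma$ supported on $\langle\gamma\rangle$.

Choose a cut-off function $\chi$ as in Section \ref{sec:char}, write $\chi_g(x)=\chi(g^{-1}x)$, and set
\begin{align*}
\Psi(c)&=\sum_{g_0,\dots,g_k}c(g_0,\dots,g_k)\,\chi_{g_0}\,d\chi_{g_1}\wedge\dots\wedge d\chi_{g_k},\\
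w_R(x)&=\max\{|c(g_0,\dots,g_k)|:\ \supp\chi_{g_i}\text{ meets }B(x,R)\text{ for all }i\}.
\end{align*}
Both are $Z$-invariant.

\begin{definition}
The cocycle $c$ is {\bf integrable}, relative to $\chi$, if $\int_{Z\backslash T_R}w_R<\infty$ for every $R>0$.
\end{definition}

This condition ensures that $\tau_c$ gives a cocycle $\Phi(\tau_c)$ on $\mathcal A^b_\Gamma$. Every cocycle is integrable if the spaces $Z\backslash T_R$ are compact, in particular if the action is cocompact. Every bounded cocycle is integrable if these spaces have finite volume.

\begin{definition}
The element $\gamma$ is {\bf tame} if there are an integer $r\geq1$ and constants $\epsilon,C>0$ with the following property. For $x\in T_\epsilon$, the action of $\gamma^r$ on $\mathcal S_x\oplus V_x$ differs by at most $Cd_\gamma(x)$ from parallel transport along the short geodesic from $x$ to $\gamma^rx$.
\end{definition}

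Elements of finite order are tame, and so are elements with $\inf d_\gamma>0$. In Section \ref{sec:jordan} we show that a tame element has a {\em Jordan decomposition} $\gamma\approx s\circ\exp X$ where $d_\gamma$ is small. Here $s$ has finite order, and $X$ is a vector field that is Killing to high order in $d_\gamma$. The field $X$ comes with moments $\mu\in\operatorname{End}(TM)$ and $\mu^V\in\operatorname{End}(V)$; for a Killing field, $\mu=-\nabla X$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be tame and let $c\in\mathscr C^{2q}_\gamma(\Gamma)$ be an integrable cocycle. For every Jordan decomposition of $\gamma$,
\[
\langle\Ind(D),\Phi(\tau_c)\rangle=c_q\lim_{\beta\to\infty}\int_{Z\backslash S}(-i)^{\frac{n-a}2}\,\Psi(c)\wedge AS_{s,X}(D)\wedge e^{\beta\left(\frac{dX^\flat}{2\pi i}-|X|^2\right)},
\]
where
\begin{itemize}
\item $c_q=\dfrac{q!}{(2\pi i)^q(2q)!}$;
\item $S$ is the fixed point set of $s$ in $\{d_\gamma<\rho\}$, for any sufficiently small $\rho>0$, and $a$ is its locally constant dimension;
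\item $X^\flat$ is the one-form dual to $X$;
\item $AS_{s,X}(D)$ is the form \eqref{eq:AS} with $\gamma,\mathsf R^T,\mathsf R^N,\mathsf F$ replaced by $s$, $\mathsf R^T+\mu$, $\mathsf R^N+\mu$, $\mathsf F+\mu^V$.
\end{itemize}
\end{theorem}

An element with a fixed point has finite order, and for it we may take $s=\gamma$ and $X=0$.

\begin{corollary}\label{cor:finite}
If $\gamma$ has finite order and $c\in\mathscr C^{2q}_\gamma(\Gamma)$ is an integrable cocycle, then
\[
\langle\Ind(D),\Phi(\tau_c)\rangle=c_q\int_{Z\backslash M^\gamma}(-i)^{\frac{n-a}2}\,\Psi(c)\wedge AS_\gamma(D).
\]
\end{corollary}

For cocompact actions this is the main theorem of \cite{PPST}, up to normalization. The constant printed there is $2(-1)^qc_q$, the factor $2$ being due to a doubled index idempotent. We compute $c_q$ directly in the conventions of Section \ref{sec:char}. It agrees with the Connes--Moscovici constant as quoted in \cite{PPST}.

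For a lattice acting on a symmetric space of non-compact type, every element is tame (Proposition \ref{prop:lattice}). The new terms do occur in positive degree. At a toral cusp of a hyperbolic $n$-manifold, each non-trivial translation carries a cocycle of degree $n-2$ with non-zero pairing (Proposition \ref{prop:cusp}). Table \ref{table} summarizes the situation.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
&$\gamma=e$&$\gamma\ne e$ of finite order&$\gamma$ of infinite order\\
\hline
cocompact&\cite{At,CM,PPT}&\cite{WW,PPST}&zero\\
\hline
general&Corollary \ref{cor:finite}&Corollary \ref{cor:finite}&Theorem \ref{thm:main}, for tame $\gamma$\\
\hline
\end{tabular}
\caption{\small The pairing with integrable cocycles supported on $\langle\gamma\rangle$}\label{table}
\end{table}

We obtain no formula for elements of infinite order that are not tame, such as a parabolic screw motion of hyperbolic space through an irrational angle.

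\medskip
The proof has three steps.

\medskip
\noindent{\bf (1).} We turn the higher pairing into a supertrace, by twisting $D$ with a connection whose coefficients are nilpotent. This realizes the Fedosov product of Cuntz--Quillen \cite{CQ}, which was used in index theory by Nistor \cite{Ni}. In degree two it is related to twisting by line bundles of small curvature, as in \cite{HS}. As in \cite{PPST}, finite propagation lets us pass to the heat kernel.

\medskip
\noindent{\bf (2).} The short time limit cannot be taken under the integral, because mass escapes to infinity. Instead we expand the heat density uniformly in $X/\sqrt t$.

\medskip
\noindent{\bf (3).} We show that the unwanted terms of this expansion are exact, and we identify the others by Getzler rescaling. The tool is Bismut's deformation of $D$ by Clifford multiplication by $X$ \cite{Bi}, \cite[Chapter 8]{BGV}. We use it in the two-parameter form that appears for compact manifolds in \cite{BG,LM}.

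\bigskip
\noindent{\bf Organization of the paper.}

\medskip
\noindent
{\bf Section \ref{sec:char}} defines the pairing, and {\bf Section \ref{sec:twist}} carries out step (1). {\bf Section \ref{sec:jordan}} constructs Jordan decompositions, and {\bf Section \ref{sec:local}} contains steps (2) and (3). In {\bf Section \ref{sec:formula}} we prove Theorem \ref{thm:main} and apply it to lattices.

\section{The characteristic map for non-cocompact actions}\label{sec:char}

We write $k=2q$. Clifford multiplication satisfies $\cl(v)^2=-|v|^2$, and $\mathcal S$ is graded by $i^{n/2}\cl(e_1)\cdots\cl(e_n)$. A bundle automorphism $h$ acts on sections by $(U_hf)(x)=hf(h^{-1}x)$.

\subsection{Cut-off functions}
A {\em cut-off function} is a smooth $\chi\geq0$ whose translates $\chi_g$ form a locally finite partition of unity with
\begin{equation}\label{eq:cutoff}
\sup_{x\in M}\sum_{g\in\Gamma}\|\chi_g\|_{C^l(B(x,1))}<\infty\quad\text{for all }l.
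\end{equation}
For cocompact actions \eqref{eq:cutoff} is automatic. In general, take $\chi_0$ with the other properties and put $\chi(x)=\int\kappa(x,y)\chi_0(y)dy$. Here $\kappa$ is a bump function of $d(x,y)^2$ with small support, normalized to have integral one in $y$.

An integral over $Z\backslash Y$ means the integral over $Y$ against a non-negative function whose $Z$-translates sum to one. For an absolutely integrable invariant integrand, the choice of this function is irrelevant.

We shall use Stokes' theorem in Gaffney's form. Let $W$ be an invariant form on an invariantly oriented submanifold $Y$, with support closed in $M$. If $|W|$ and $|dW|$ are integrable over $Z\backslash Y$, then
\begin{equation}\label{eq:stokes}
\int_{Z\backslash Y}dW=0 .
\end{equation}
Indeed, multiply $W$ by compactly supported functions of the distance to a $Z$-orbit that increase to $1$ with bounded gradients.

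\subsection{The index pairing}
Put $f_c(x_0,\dots,x_k)=\sum c(g_0,\dots,g_k)\chi_{g_0}(x_0)\cdots\chi_{g_k}(x_k)$ and
\begin{equation}\label{eq:Phi}
\Phi(\tau_c)(A_0,\dots,A_k)=\int_{Z\backslash M^{k+1}}f_c\,\tr\big(A_0(x_0,x_1)\cdots A_k(x_k,\gamma x_0)\gamma\big).
\end{equation}

\begin{lemma}
If $c$ is an integrable cocycle, then \eqref{eq:Phi} converges absolutely and is a cyclic cocycle on $\mathcal A^b_\Gamma$. If the action is cocompact, then every cocycle is integrable and \eqref{eq:Phi} is the cocycle $\Phi(\tau(c))$ of \cite{PPST}.
\end{lemma}

\begin{proof}
Let $R$ exceed the sum of the propagations. On the support of the integrand we have $x_0\in T_R$, $x_i\in B(x_0,R)$ and $|f_c|\leq w_R(x_0)$. This gives convergence. The function $f_c$ is antisymmetric and $\gamma$-invariant in each variable, which gives cyclicity. The Hochschild coboundary is, up to sign, the expression \eqref{eq:Phi} for the coboundary of $c$.

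Suppose that $M=\Gamma K$ with $K$ compact. If $gK$ meets $T_R$, then $g^{-1}\gamma g$ lies in a fixed finite set. Hence $Z\backslash T_R$ is compact. The cocycle of \cite{PPST} is the sum, over $h_0\cdots h_k=g_0^{-1}\gamma g_0$ with $g_0\in Z\backslash\Gamma$, of
\[
c(g_0,\dots,g_k)\int\tr\big(\chi(y_0)A_0(y_0,h_0y_1)h_0\cdots\chi(y_k)A_k(y_k,h_ky_0)h_k\big),
\]
where $g_i=g_0h_0\cdots h_{i-1}$. Substitute $x_i=g_iy_i$. The result is an integral over $Z\backslash(\Gamma^{k+1}\times M^{k+1})$, equal to \eqref{eq:Phi}.
\end{proof}

Call an even function $\psi$ {\em admissible} if $\hat\psi\in C_c^\infty(\mathbb R)$ and $\psi(0)=1$. Let $S_\pm$ be the restrictions of $\psi(D)$ to $E^\pm$, and let $Q$ be the restriction of $(1-\psi(D))/D$ to $E^-$. Consider the idempotents
\[
P_\psi(D)=\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\S_-D^+&1-S_-^2\end{pmatrix},\qquad e_1=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
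\]
Their difference $\mathcal R$ lies in $\mathcal A^b_\Gamma$, by finite propagation speed and elliptic estimates \cite{Ro1}. As in \cite{CM,PPST}, we put
\[
\Ind(D)=[P_\psi(D)]-[e_1],\qquad\langle\Ind(D),\Phi(\tau_c)\rangle=\Phi(\tau_c)(\mathcal R,\dots,\mathcal R).
\]

\section{Finite propagation and a nilpotent twist}\label{sec:twist}

In this section $\gamma$ is arbitrary and $c$ is an integrable cocycle.

\subsection{A trace}
Let $\Lambda$ be the exterior algebra on generators $\theta_g$, where $g\in\Gamma$ and $\theta_{\gamma g}=\theta_g$. We give it the $\ell^1$-norm in the monomial basis. The generators commute with differential forms and with Clifford multiplication. The group $Z$ acts by $z\theta_g=\theta_{zg}$. Let $\partial$ be the odd derivation with $\partial\theta_g=1$, and put
\[
\theta(x)=\sum_g\chi_g(x)\theta_g .
\]
This function is $Z$-equivariant, satisfies $\theta(\gamma x)=\theta(x)$ and $\partial\theta=1$, and has bounded derivatives by \eqref{eq:cutoff}.

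Let $\mathcal B$ be the even part of $\Lambda$ modulo degrees above $k$. It is a commutative algebra. Let $\mathcal B_0\subset\mathcal B$ be the subalgebra annihilated by $\partial$. Regard $c$ as the functional $\theta_{g_0}\cdots\theta_{g_k}\mapsto c(g_0,\dots,g_k)$ on $\Lambda$, zero in other degrees. The cocycle condition says that $c\circ\partial=0$. For $\xi\in\mathcal B_0$ define
\[
\ell(\xi)=c(\theta(x)\xi).
\]
This does not depend on $x$, since $(\theta(x)-\theta(y))\xi=\partial(\theta(y)\theta(x)\xi)$. Hence $\ell$ is $Z$-invariant.

Say that $\xi$ is {\em $R$-local at $x$} if it involves only generators $\theta_g$ for which $\supp\chi_g$ meets $B(x,R)$. In that case
\begin{equation}\label{eq:ellbound}
|\ell(\xi)|\leq w_R(x)\|\xi\| .
\end{equation}

Let $\hat{\mathcal A}$ consist of the bounded smooth $Z$-equivariant kernels $A(x,y)\in\operatorname{Hom}(E_y,E_x)\otimes\mathcal B$ with the following two properties. First, for some $R$, the value $A(x,y)$ is $R$-local at $x$ and vanishes when $d(x,y)>R$. Second,
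\begin{equation}\label{eq:flat}
\partial A=A\theta-\theta A\quad\text{in degrees less than }k.
\end{equation}
Both sides of \eqref{eq:flat} are derivations in $A$, so $\hat{\mathcal A}$ is an algebra. It is stable under multiplication by $e_1$.

\begin{lemma}\label{lem:trace}
The formula $\Tr_c(A)=\int_{Z\backslash M}\ell\big(\tr(A(x,\gamma x)\gamma)\big)dx$ defines a trace on $\hat{\mathcal A}$. It also vanishes on commutators with $e_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:flat} and $\theta(\gamma x)=\theta(x)$, both $\tr(A(x,\gamma x)\gamma)$ and $\tr(A(x,y)B(y,\gamma x)\gamma)$ lie in $\mathcal B_0$. By \eqref{eq:ellbound}, their images under $\ell$ are integrable over $Z\backslash M$ and $Z\backslash M^2$ respectively. Since $\gamma$ acts trivially on $\mathcal B$, the second expression equals $\tr(B(y,\gamma x)A(\gamma x,\gamma y)\gamma)$. Replacing $x$ by $\gamma^{-1}x$ gives $\Tr_c(AB)=\Tr_c(BA)$. The last claim holds pointwise.
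\end{proof}

\subsection{A McKean--Singer formula}
Let $\alpha=\theta\,d\theta$, a one-form with values in $\mathcal B$. The connection $\hat\nabla=\nabla+\alpha$ on $E\otimes\mathcal B$ has Dirac operator
\[
\hat D=D+\cl(\alpha)=D+\theta D\theta .
\]
The additional curvature is $d\alpha=\sum d\chi_g\wedge d\chi_h\,\theta_g\theta_h$. It takes values in $\mathcal B_0$, and
\begin{equation}\label{eq:chern}
\ell\big(e^{-d\alpha/2\pi i}\big)=\frac{(-1)^q}{(2\pi i)^q\,q!}\,\Psi(c).
\end{equation}

Since $\alpha$ is nilpotent, $e^{i\tau\hat D}$ is given by a finite Dyson series. It has propagation at most $|\tau|$, and its kernel at $(x,y)$ depends only on $\alpha$ within distance $|\tau|$ of $x$. It satisfies \eqref{eq:flat}, because $\hat D$ does and solutions of the wave equation are unique. For $\hat f\in C_c^\infty(\mathbb R)$ set $f(\hat D)=\frac1{2\pi}\int\hat f(\tau)e^{i\tau\hat D}d\tau$. This calculus is multiplicative.

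To estimate the kernel at $x$, cut $\alpha$ off outside a sufficiently large ball of fixed radius around $x$. By \eqref{eq:cutoff} and the Dyson series, the resulting wave operator has norm $O((1+|\tau|)^q)$ on every Sobolev space, uniformly in $x$. Elliptic estimates then bound the kernel of $f(\hat D)$ by a Schwartz seminorm of $f$. In particular $f(\hat D)\in\hat{\mathcal A}$.

\begin{proposition}\label{prop:MS}
For every admissible $\psi$,
\[
(-1)^q\binom{2q}{q}\langle\Ind(D),\Phi(\tau_c)\rangle=\int_{Z\backslash M}\ell\Big(\str\big(\psi(\hat D)^2(x,\gamma x)\gamma\big)\Big)dx ,
\]
and both sides are independent of $\psi$.
\end{proposition}

\begin{proof}
The right side is $\Tr_c(p-e_1)$ for the idempotent $p=P_\psi(\hat D)$. Along a linear path of functions $\psi$ we have $\dot p=[[\dot p,p],p]$, so this number is independent of $\psi$.

We construct a second idempotent lifting $P=P_\psi(D)$. The element $\hat P=P+\theta P\theta$ lies in $e_1+\hat{\mathcal A}$. Since $\theta^2=0$, we have
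\[
\nu:=\hat P^2-\hat P=(\theta P-P\theta)^2=(\theta\mathcal R-\mathcal R\theta)^2 .
\]
Hence
\[
p'=\tfrac12+(\hat P-\tfrac12)(1+4\nu)^{-1/2}=\tfrac12+(\hat P-\tfrac12)\sum_{j=0}^q(-1)^j\binom{2j}{j}\nu^j
\]
is an idempotent in $e_1+\hat{\mathcal A}$. It is conjugate to $p$ by the unipotent element $pp'+(1-p)(1-p')$. So $\Tr_c(p-e_1)=\Tr_c(p'-e_1)$ by Lemma \ref{lem:trace}. This settles the case $q=0$.

For $q>0$, the degree $k$ part of $p'$ is $(-1)^q\binom{2q}q(P-\frac12)\nu^q$ plus a multiple of $\theta P\theta\nu^{q-1}$. The kernel of the latter begins with $\theta(x)$, so it is killed by $c(\theta(x)\,\cdot\,)$. With $x_{k+1}=\gamma x_0$ we have
\[
\theta(x_0)\prod_{i=1}^k\big(\theta(x_i)-\theta(x_{i+1})\big)=\theta(x_0)\theta(x_1)\cdots\theta(x_k),
\]
and $c$ takes the value $f_c(x_0,\dots,x_k)$ on this element. Therefore $\mathcal R\nu^q$ contributes $\Phi(\tau_c)(\mathcal R,\dots,\mathcal R)$. The remaining term $(e_1-\frac12)\nu^q$ contributes zero, because there $x_1=x_0$.
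\end{proof}

\subsection{Passing to the heat kernel}
For $x$ near $y$ let
\[
K_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\sum_{j\leq n/2}t^j\Phi_j(x,y)
\]
be the truncated formal heat kernel of $\hat D^2$ \cite[Section 2.5]{BGV}. The $\Phi_j$ solve the usual transport equations and have bounded derivatives.

\begin{lemma}\label{lem:heat}
For every small $\rho'>0$ there are admissible $\psi_t$ such that $\psi_t(\hat D)^2$ has propagation at most $\rho'$ and $\psi_t(\hat D)^2(x,y)=K_t(x,y)+O(t)$, uniformly on a fixed metric neighbourhood of the diagonal.
\end{lemma}

\begin{proof}
Multiply the Fourier transform of $e^{-tu^2/2}$ by a fixed even bump function that is supported in $[-\rho'/2,\rho'/2]$ and equals $1$ near $0$. Normalize so that $\psi_t(0)=1$. Then $\psi_t(u)^2-e^{-tu^2}=O(t^\infty)$ in every Schwartz seminorm.

Cut $\alpha$ off outside $B(x,1)$. For the resulting operator the kernel bound above holds for all Schwartz functions, so we may replace $\psi_t(\hat D)^2$ by its heat kernel. The heat kernel equals $K_t+O(t)$ by the standard parametrix construction \cite[Chapter 2]{BGV}. The constants in that construction depend only on the bounds on the geometry and on \eqref{eq:cutoff}; compare \cite{Ro1}.
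\end{proof}

\section{Jordan decompositions at infinity}\label{sec:jordan}

Let $\gamma$ be tame. For $x\in T_\epsilon$, let $\sigma(x)$ be the sum of $d(x,\gamma^rx)$ and the distance from $\gamma^r$ to parallel transport on $\mathcal S_x\oplus V_x$. Then $\sigma\leq Cd_\gamma$. We shrink $\epsilon$ whenever necessary.

Since $\gamma^r$ preserves geodesics and parallel transport, it is determined near $x$ by its action at $x$. In normal coordinates and radial frames, $\gamma^r-1$ and each of its derivatives is therefore $O(\sigma(x))$ on a ball of fixed radius. In particular $\sigma$ is comparable to $\sigma(x)$ on that ball.

For smooth objects, $O(\sigma^j)$ denotes a bound of this kind on every derivative. For an operator it denotes such a bound on its norm from $C^{l'}$ of a ball to $C^l$ of a smaller ball, for each $l$ and a suitable $l'$. We fix
\[
m=3n+1
\]
and write $\equiv$ for equality modulo $O(\sigma^m)$.

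\begin{definition}
A {\bf Jordan decomposition} of $\gamma$ consists of a diffeomorphism $s$ with lifts to $\mathcal S$ and $V$, a vector field $X$, and a skew-adjoint endomorphism $\mu^V$ of $V$. They are $Z$-invariant and defined on a neighbourhood of some $T_\epsilon$. With
\[
L=\nabla_X-\tfrac14\cl(dX^\flat)+\mu^V ,
\]
we require the following.
\begin{itemize}
\item[(J1)] We have $s^r=1$ on $M$ and on $V$. Both $X$ and $\mu^V$ are $O(\sigma)$, and $U_\gamma\equiv e^{-L}U_s$.
\item[(J2)] Modulo $O(\sigma^m)$, the map $s$ and the flow generated by $L$ commute with each other and preserve the metrics, the connections and Clifford multiplication.
\end{itemize}
The moment $\mu$ is defined by $\langle\mu u,v\rangle=-\frac12dX^\flat(u,v)$.
\end{definition}

\begin{lemma}
Every tame element has a Jordan decomposition.
\end{lemma}

\begin{proof}
{\em Step 1: a logarithm.} We use the classical interpolation of a near-identity map by a flow. The operator $\mathcal T=1-U_{\gamma^r}$ is $O(\sigma)$ on tensors, on spinors and on sections of $V$. Put $\mathcal L=\frac1r\sum_{j=1}^m\mathcal T^j/j$. The power series identities for the logarithm give
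\[
\mathcal L(uv)\equiv(\mathcal Lu)v+u\,\mathcal Lv,\qquad\sum_{j<m}\frac{(-r\mathcal L)^j}{j!}\equiv U_{\gamma^r},
\]
where $uv$ is any tensor product or contraction.

Let $j^1_xu$ be the first Taylor polynomial of $u$ in normal coordinates and a radial frame at $x$. The first identity and Taylor's formula show that $\mathcal L$ is congruent to the first order differential operator $u\mapsto\big(x\mapsto\mathcal L(j^1_xu)(x)\big)$. On functions this is a $Z$-invariant vector field $X$. On $V$ it is congruent to $\nabla_X+\mu^V$ for a $Z$-invariant endomorphism $\mu^V$.

The operator $\mathcal L$ commutes with $d$ and $\nabla$, and it annihilates the metrics and Clifford multiplication. Hence on tensors it is congruent to the Lie derivative along $X$. It follows that $X$ is Killing modulo $O(\sigma^m)$, and that we may take $\mu^V$ skew-adjoint. On spinors, $\mathcal L-\nabla_X$ is congruent to an endomorphism having the same commutators with Clifford multiplication as $-\frac14\cl(dX^\flat)$. Its trace is $\equiv0$, because $\mathcal L$ annihilates the canonical section of $\det\mathcal S$. Thus $\mathcal L\equiv L$ on $E$, and $e^{-rL}\equiv U_{\gamma^r}$.

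The map $s_0=\exp(-X)\circ\gamma$, lifted by means of $L$, now has all the required properties, except that we only know $s_0^r\equiv1$.

{\em Step 2: correcting the order.} We use Weinstein's method of averaging submanifolds \cite{We}. Let $s_0$ act on the unitary frame bundle $\mathcal F$ of $V$, with its connection metric. Let
\[
Y_0=\{(p,s_0p,\dots,s_0^{r-1}p)\}\subset\mathcal F^r,
\]
and let $Y_0,\dots,Y_{r-1}$ be its images under cyclic permutation of the factors. They agree modulo $O(\sigma^m)$.

Put $f=\sum_jd(\cdot,Y_j)^2$. On a small tube of fixed radius around $Y_0$, the Hessian of $f$ has $\dim\mathcal F$ eigenvalues near $0$ and the others near $2r$. Let $Y$ be the zero set of the projection of $\operatorname{grad}f$ onto the eigenspaces of the second kind. For the function $r\,d(\cdot,Y_0)^2\equiv f$, this equation cuts out $Y_0$ with uniform transversality. By the implicit function theorem, $Y\equiv Y_0$.

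So $Y$ is a graph over the first factor. It is invariant under cyclic permutation, and therefore has the form $\{(p,sp,\dots,s^{r-1}p)\}$ with $s^r=1$. It is also invariant under $Z$ and the unitary group, so $s$ is a bundle automorphism commuting with $Z$. We lift $s$ to spinors through the orthogonal part of its differential, choosing the lift near $s_0$. Since $s\equiv s_0$, (J1) and (J2) hold.
\end{proof}

Fix any Jordan decomposition. The function $\theta$ is invariant under $\gamma^r$, so
\[
rX\theta\equiv-\sum_{2\leq j<m}(rX)^j\theta/j!\,.
\]
Each application of $X$ gains a factor $\sigma$. By induction $X\theta\equiv0$, and hence $\theta\circ s\equiv\theta$.

We now average the metrics, the connection on $V$, and $\theta$, $X$, $\mu^V$ over the powers of $s$, identifying the spinor bundles of the two nearby metrics as usual. This changes each object by $O(\sigma^m)$ and makes it exactly $s$-invariant. It does not change $\theta$ on the fixed point set of $s$. {\em From here on we use the averaged data unless we say otherwise.} They also define the forms in Theorem \ref{thm:main}. These forms are unaffected by the averaging when $s$ already preserves the geometry and $L$.

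Let $S$ be the fixed point set of $s$ in $\{d_\gamma<\rho\}$, with normal bundle $N$. In normal coordinates at a point of $S$, the map $s$ is linear on a ball of fixed radius. So for small $\rho$, the set $S$ is a totally geodesic submanifold with a tubular neighbourhood $\mathcal U$ of radius $\rho$. The field $X$ is tangent to $S$. On $S$, (J1) gives $|d_\gamma-|X||\leq C\sigma^2$, so
\begin{equation}\label{eq:comparable}
\sigma,\ d_\gamma\text{ and }|X|\text{ are comparable on }S.
\end{equation}
Also $d(x,sx)\leq Cd_\gamma(x)$, and the centre of mass of a small $s$-orbit is a fixed point. Hence $T_{\rho'}\subset\mathcal U$ for some $\rho'>0$.

Along $S$, the map $s$ acts on spinors by an element of the Clifford algebra of $N$. We orient $N$ so that the top degree part of this element is
\begin{equation}\label{eq:topspin}
2^{-(n-a)/2}\,{\det}^{\frac12}(1-s|_N)\,\cl(e_{a+1})\cdots\cl(e_n),
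\end{equation}
with the positive square root. This orients $S$ invariantly. The square root in \eqref{eq:AS} is taken on the same branch.

\section{Uniform expansions of the heat density}\label{sec:local}

\subsection{A formal family}
Let $\varepsilon$ and $\beta$ be formal variables. Put
\begin{gather*}
\hat L=L+\alpha(X),\qquad\mathbb D=\sqrt t\Big(\hat D+\varepsilon\big(\tfrac1{4t}-\beta\big)\cl(X)\Big),\\
\nabla'=\hat\nabla-\varepsilon\big(\tfrac1{4t}+\beta\big)X^\flat,\qquad H=\mathbb D^2+\varepsilon\hat L+\tfrac\varepsilon2\operatorname{div}X .
\end{gather*}
All these commute with $U_s$. By (J2) and $X\theta\equiv0$,
\begin{equation}\label{eq:almost}
\hat L\equiv L,\qquad\operatorname{div}X\equiv0,\qquad[\hat L,\hat D]\equiv0,\qquad[\mathbb D,H]\equiv0 .
\end{equation}
Congruences between series in $\varepsilon,\beta,t^{\pm1/2}$ are meant coefficient by coefficient.

Let $\Delta'$ be the Bochner Laplacian of $\nabla'$, and let $F^V$ be the curvature of $V$. Applying the Lichnerowicz formula to $\mathbb D$ and completing the square, we obtain
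\begin{equation}\label{eq:lich}
H=t\Delta'+\varepsilon^2\beta|X|^2-\varepsilon\beta t\cl(dX^\flat)+\varepsilon\mu^V+t\big(\tfrac14\mathrm{scal}+\cl(F^V+d\alpha)\big).
\end{equation}

Define $e^{-\tau H}$ as a power series in $\varepsilon$, by Duhamel's formula around $t\hat D^2$. Only local expansions will be used, so the coefficients may be cut off away from the region considered. Up to powers of $t$ and $\beta$, each term is the kernel of a product of copies of $(\partial_t+\hat D^2)^{-1}$ and of differential operators. Such a product is a Volterra pseudodifferential operator.

We use the following result of Ponge and Wang \cite[Section 3]{PW}. The trace of such a kernel, twisted by an isometry and multiplied by a test function, has an asymptotic expansion as $t\to0$ that is localized on the fixed point set. Its coefficients are found by Taylor expanding the homogeneous components of the kernel at a fixed point and integrating over the normal space.

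Extend $\phi\in C_c^\infty(S)$ to an $s$-invariant test function that is constant on the normal discs near $S$. We obtain
\[
\Str(\phi\,e^{-H}U_s)\sim\int_S\phi\,\Theta ,
\]
where $\Theta$ is a formal series whose coefficients are top degree forms on $S$. Introduce the variables
\[
\hbar=\sqrt t,\qquad\eta=\varepsilon/\hbar,\qquad\lambda=\beta t .
\]
The {\em weight} of the monomial $\varepsilon^p\beta^lt^j=\eta^p\lambda^l\hbar^w$ is $w=p-2l+2j$.

\begin{lemma}\label{lem:structure}
We have $\Theta=e^{-\varepsilon^2\beta|X|^2}\sum_{w\geq-a}\Theta_w$, where $\Theta_w$ is a finite sum of monomials of weight $w$ with $p\leq2(w+a)$. The coefficients are $Z$-equivariant forms with bounded derivatives. At each point they lie in $\mathcal B_0$ and are $1$-local.
\end{lemma}

\begin{proof}
Use normal coordinates at $x_0\in S$ and the radial frame for $\nabla'$. In these, $s$ acts by constant matrices. Substitute $x=\hbar v$. The radial frames for $\nabla'$ and $\hat\nabla$ differ by a scalar power series in $\eta$ and $\hbar$. It takes the same value at $v$ and $sv$, so it does not affect $\Theta$.

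The connection form of $\nabla'$ vanishes at the origin. Hence Taylor expansion of \eqref{eq:lich} gives
\[
H=-\sum_i\partial_{v_i}^2+\lambda\eta^2|X(x_0)|^2+\sum_{j\geq1}\hbar^jH_j .
\]
Each $H_j$ is polynomial in $v,\partial_v,\lambda,\eta$, of degree at most two in $\eta$. Let $\mathbf k(v,v')$ be the kernel of $e^{-H}$ given by the Duhamel series around the first two terms. Then
\begin{equation}\label{eq:recipe}
\Theta(x_0)=\hbar^{-a}\int_{N_{x_0}}\str\big(\mathbf k(v,sv)s\big)J(\hbar v)\,dv\cdot\vol_S ,
\end{equation}
where $J$ is the Jacobian of the normal exponential map.

The scalar term of $H$ produces the exponential factor. Each further power of $\hbar$ brings at most two powers of $\eta$. The Gaussian integrals are uniformly bounded, since the eigenvalues of $s|_N$ are $r$-th roots of unity different from $1$. Finally, in a radial frame $\alpha$ enters only through the derivatives of $d\alpha$ at $x_0$. These lie in $\mathcal B_0$ and are $1$-local.
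\end{proof}

For a finite sum $A$ of monomials with form coefficients, put
\[
\{A\}_t=e^{-|X|^2/4t}\,A\big|_{\varepsilon=1,\ \beta=1/4t}.
\]
If $w\leq0$ and $p\leq3(w+a)$, then $p-w\leq3n=m-1$. So \eqref{eq:comparable} gives
\begin{equation}\label{eq:negligible}
\{A\}_t=O(\hbar)\quad\text{if }A\equiv0\text{ and all its monomials satisfy }w\leq0,\ p\leq3(w+a).
\end{equation}

\subsection{Comparison with the actual density}
Take $\psi_t$ from Lemma \ref{lem:heat}, with $T_{\rho'}\subset\mathcal U$. Form the density $\str(\psi_t(\hat D)^2(x,\gamma x)\gamma)dx$ from the original data, and let $G_t$ be its integral along the fibres of $\mathcal U\to S$.

\begin{lemma}\label{lem:compare}
Uniformly on $S$, we have $G_t=\sum_{w\leq0}\{\Theta_w\}_t+O(\hbar)$.
\end{lemma}

\begin{proof}
Fix $x_0\in S$, write $\sigma=\sigma(x_0)$, and let $u\in N_{x_0}$ be the normal coordinate. For real $\varepsilon\in[0,1]$ define $\gamma_\varepsilon$ by $U_{\gamma_\varepsilon}=e^{-\varepsilon\hat L}U_s$. Since $X(x_0)$ is orthogonal to $N_{x_0}$,
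\begin{equation}\label{eq:phase}
\begin{split}
d(u,\gamma_\varepsilon u)^2&=|(1-s)u|^2+\varepsilon^2|X(x_0)|^2+O\big((|u|+\varepsilon\sigma)^3\big)\\
&\geq C^{-1}(|u|^2+\varepsilon^2\sigma^2).
\end{split}
\end{equation}
The inequality uses \eqref{eq:comparable} and the smallness of $\rho$.

By Lemma \ref{lem:heat} we may replace $\psi_t(\hat D)^2$ by $K_t$. We may then replace the original data by the averaged data, and $\gamma$ by $\gamma_1$. Indeed, by \eqref{eq:phase} this changes the integrand by $O(t^{-n/2-1}\sigma^me^{-\sigma^2/Ct})=O(\hbar)$.

The phase and the amplitudes of $\str(K_t(u,\gamma_\varepsilon u)\gamma_\varepsilon)J(u)$ are smooth functions of $(u,\varepsilon\sigma)$, with bounds independent of $x_0$. Put $u=\hbar v$ and $\varepsilon=\hbar\eta$, which produces a prefactor $\hbar^{-a}$. Apply Taylor's formula in $\hbar$ to order $a$. By \eqref{eq:phase}, the remainder is $O(\hbar^{a+1}e^{-(|v|^2+\eta^2\sigma^2)/C})$. Integration in $v$ gives
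\[
e^{-\eta^2|X|^2/4}\sum_{-a\leq w\leq0}\Theta'_w+O(\hbar),
\]
uniformly for $\varepsilon\in[0,1]$. Here $\Theta_w'$ is $\hbar^w$ times a polynomial in $\eta$ of degree at most $3(w+a)$.

If we also expand the exponential in powers of $\eta$, the same Taylor expansions and Gaussian integrals compute the terms of weight at most zero in the local expansion of $\Str(\phi\,e^{-t\hat D^2}e^{-\varepsilon\hat L}U_s)$. At $\beta=1/4t$, Duhamel's formula shows that $e^{-t\hat D^2}e^{-\varepsilon\hat L}$ and $e^{-H}$ differ by terms containing $[\hat L,\hat D]$ or $\operatorname{div}X$. Local coefficients are multilinear in the derivatives of the inserted operators. So \eqref{eq:almost} gives $\Theta'_w\equiv\Theta_w|_{\beta=1/4t}$. Now set $\varepsilon=1$ and use \eqref{eq:negligible}.
\end{proof}

\subsection{Transgression}
Write $\Theta_w=\sum_j\Theta_{w,j}$, where $\Theta_{w,j}$ collects the monomials $\varepsilon^p\beta^lt^j$ with a given $j\in\frac12\mathbb Z$.

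\begin{lemma}\label{lem:transgression}
If $w\leq0$ and $j\neq0$, then $\int_{Z\backslash S}\ell\{\Theta_{w,j}\}_t=O(\hbar)$.
\end{lemma}

\begin{proof}
On the normal disc at $x_0$ we have $w_2\geq w_1(x_0)$. Also $\mathcal U\subset T_2$. Hence
\begin{equation}\label{eq:intS}
\int_{Z\backslash S}w_1<\infty .
\end{equation}

Differentiate with $\varepsilon$ and $\beta$ fixed. We have $t\partial_t\mathbb D=\frac12\hbar D'$, where $D'$ is the Dirac operator of $\nabla'$. So $t\partial_tH$ is the supercommutator $[\mathbb D,\frac12\hbar D']$. Put
\[
B=\tfrac12\int_0^1e^{-\tau H}\,\hbar D'\,e^{-(1-\tau)H}d\tau .
\]
Up to terms containing $[\mathbb D,H]$, Duhamel's formula gives
\[
t\partial_t\Str(\phi\,e^{-H}U_s)=-\Str(\phi\,[\mathbb D,B]U_s)=\Str\big(\hbar\cl(d\phi)BU_s\big).
\]
On the normal disc at $x_0$, the form $d\phi$ is linear in $d\phi(x_0)$. So the last expression has an expansion $-\int_Sd\phi\wedge W$, where $W$ is a series of $(a-1)$-forms computed as in \eqref{eq:recipe}. The proof of Lemma \ref{lem:structure} gives $W=e^{-\varepsilon^2\beta|X|^2}\sum W_{w,j}$, with the same properties. Because of the extra factor $\hbar$, its monomials satisfy $p\leq2(w+a-1)$.

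Since $\phi$ is arbitrary, \eqref{eq:almost} yields $t\partial_t\Theta\equiv dW$. The factor $\varepsilon^2\beta$ has weight zero and does not involve $t$, so this congruence splits according to $(w,j)$:
\[
j\,\Theta_{w,j}\equiv dW_{w,j}-\varepsilon^2\beta\,d|X|^2\wedge W_{w,j}.
\]
By \eqref{eq:negligible}, $j\{\Theta_{w,j}\}_t=d\{W_{w,j}\}_t+O(\hbar)$.

Multiply $\{W_{w,j}\}_t$ by a fixed bump function of $|X|^2$ that equals $1$ near $0$ and has sufficiently small support. This makes its support closed in $M$, and changes its differential by $O(t^\infty)$. Now apply $\ell$ and use \eqref{eq:ellbound}, \eqref{eq:intS} and \eqref{eq:stokes}.
\end{proof}

\subsection{Getzler rescaling}

\begin{lemma}\label{lem:getzler}
The series $\sum_w\Theta_{w,0}$ is the Taylor series in $\varepsilon$ of the top degree part of
\[
(-i)^{\frac{n-a}2}\,AS_{s,\varepsilon X}(D)\wedge e^{(\varepsilon\beta\,dX^\flat-d\alpha)/2\pi i},
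\]
where the moments of $\varepsilon X$ are $\varepsilon\mu$ and $\varepsilon\mu^V$.
\end{lemma}

\begin{proof}
We count powers of $\hbar$ in \eqref{eq:recipe}, now with $\varepsilon$ and $\beta$ fixed. We have $\hbar\nabla'_i=\partial_{v_i}+\hbar\,\omega_i(\hbar v)$, where $\omega_i(x)=\frac12\Omega(x,e_i)+O(|x|^2)$ and $\Omega$ is the curvature of $\nabla'$ at $x_0$. The form $\omega$ has a part of Clifford degree two that is independent of $t$, and a part of Clifford degree zero that is $O(t^{-1})$. Together with \eqref{eq:lich}, this shows that every term of $H$ of Clifford degree $j$ carries a factor $\hbar^i$ with $i\geq j$. The same therefore holds for $\mathbf k$.

The terms of $\mathbf k$ with $i=j$ are obtained by keeping only such terms in $H$ and replacing Clifford products by exterior products. By the pair symmetry of the Riemann curvature $R$, the resulting operator is
\[
-\sum_i\big(\partial_{v_i}+\tfrac14\langle Av,e_i\rangle\big)^2+F^V+\varepsilon\mu^V+d\alpha+\varepsilon^2\beta|X|^2-\varepsilon\beta\,dX^\flat,\qquad A=R+\varepsilon\mu .
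\]

The spinor supertrace vanishes in Clifford degree less than $n$, and equals $(-2i)^{n/2}$ on $\cl(e_1)\cdots\cl(e_n)$. Since $s$ acts through the Clifford algebra of $N$, only terms of $\mathbf k$ containing all $a$ tangential generators contribute to \eqref{eq:recipe}. So the coefficient of $t^0$ is computed from \eqref{eq:topspin} and the operator above, with all forms restricted to $S$.

After this restriction $A$ commutes with $s$, and it splits as $A^T\oplus A^N$. Let $\mathbf k_A$ be the time one heat kernel of $-\sum_i(\partial_{v_i}+\frac14\langle Av,e_i\rangle)^2$. Mehler's formula gives the following identity of power series in $A$; see \cite[Section 4]{PW}:
\[
\int_N\mathbf k_A(v,sv)\,dv=\frac{(4\pi)^{-a/2}\,{\det}^{\frac12}\Big(\dfrac{A^T/2}{\sinh(A^T/2)}\Big)}{{\det}^{\frac12}(1-s|_N)\;{\det}^{\frac12}(1-se^{-A^N})}.
\]
The factor ${\det}^{1/2}(1-s|_N)$ cancels against \eqref{eq:topspin}. The constants combine to
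\[
(-2i)^{n/2}\,2^{-(n-a)/2}(4\pi)^{-a/2}=(-i)^{(n-a)/2}(2\pi i)^{-a/2}.
\]
In top degree, the factor $(2\pi i)^{-a/2}$ has the effect of dividing each two-form by $2\pi i$.
\end{proof}

\section{The higher Lefschetz formula}\label{sec:formula}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The forms $G_t$ and $\{\Theta_w\}_t$ take values in $\mathcal B_0$ and are $1$-local. By \eqref{eq:ellbound} and \eqref{eq:intS}, uniform errors between them remain of the same order after applying $\ell$ and integrating. Proposition \ref{prop:MS} and Lemmas \ref{lem:compare} and \ref{lem:transgression} therefore give
\begin{align*}
(-1)^q\binom{2q}q\langle\Ind(D),\Phi(\tau_c)\rangle&=\int_{Z\backslash S}\ell(G_t)\\
&=\sum_{w\leq0}\int_{Z\backslash S}\ell\{\Theta_{w,0}\}_t+O(\hbar).
\end{align*}

The form in Lemma \ref{lem:getzler} is a polynomial in $\beta$. It is analytic in $\varepsilon$ for $|\varepsilon|\sigma$ less than a fixed constant, and the coefficient of $\varepsilon^p$ is $O((C\sigma)^p)$. Its terms of positive weight are the $\varepsilon^p\beta^l$ with $p>2l$. For small $\rho$ and $\varepsilon=1$, their sum times $e^{-\beta|X|^2}$ is
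\[
O\Big(\sum_{l\leq a/2}\beta^l\sigma^{2l+1}e^{-\beta|X|^2}\Big)=O(\beta^{-1/2}).
\]
So we may replace $\sum_{w\leq0}\Theta_{w,0}$ by the whole form. With $\beta=1/4t$ and \eqref{eq:chern}, the right side becomes
\[
\frac{(-1)^q}{(2\pi i)^q\,q!}\int_{Z\backslash S}(-i)^{\frac{n-a}2}\Psi(c)\wedge AS_{s,X}(D)\wedge e^{\beta\left(\frac{dX^\flat}{2\pi i}-|X|^2\right)}+O(\beta^{-1/2}).
\]
Divide by $(-1)^q\binom{2q}q$ and let $\beta\to\infty$.
\end{proof}

\subsection{Lattices in semisimple groups}
Let $G$ be a connected semisimple Lie group with finite centre and no compact factors, and let $K$ be a maximal compact subgroup. Assume that $M=G/K$ has even dimension. After passing to a double cover of $G$ if necessary, the spinor bundle is homogeneous. Let $V$ be homogeneous as well.

\begin{proposition}\label{prop:lattice}
Every element $\gamma$ of a lattice $\Gamma\subset G$ is tame. More precisely, let $\gamma=\gamma_e\gamma_h\exp\xi$ be its decomposition into commuting elliptic, hyperbolic and unipotent parts.
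\begin{itemize}
\item If $\gamma_h\neq1$, every integrable cocycle pairs to zero with $\Ind(D)$.
\item If $\gamma_h=1$, Theorem \ref{thm:main} holds with $s=\gamma_e$ and with $X$ the Killing field of $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\gamma_h\neq1$, then $\Ad\gamma$ has an eigenvalue off the unit circle. So $\inf d_\gamma>0$ and $S$ is empty.

Suppose that $\gamma_h=1$. We recall why $\gamma_e$ has finite order. Passing to the adjoint group, a subgroup of finite index and a power of $\gamma$, we may assume that $\Gamma$ is irreducible. If $\Gamma$ is cocompact, then $\gamma$ is semisimple, hence elliptic, hence of finite order. If $\Gamma$ is not cocompact and $G$ has rank one, then $\gamma$ has finite order or fixes a cusp, and cusp groups are virtually unipotent \cite{GR}. In the remaining case $\Gamma$ is a non-cocompact arithmetic lattice \cite{Ma}, so a power of $\Ad\gamma$ preserves a lattice in the Lie algebra. By Kronecker's theorem its eigenvalues are roots of unity.

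Choose $r$ with $\gamma_e^r=1$. For $x=hK$, consider the unipotent matrix $u=\Ad(h^{-1}\gamma^rh)$. Triangularizing it in a unitary basis gives, for Hilbert--Schmidt norms,
\[
\|u-1\|^2=\|u\|^2-\dim G=\sum_i(e^{2a_i}-1).
\]
Here the $e^{a_i}$ are the singular values of $u$, so $\sum a_i=0$ and $|a_i|\leq Cd(x,\gamma^rx)$. When $d_\gamma(x)\leq1$ it follows that $\|u-1\|\leq Cd(x,\gamma^rx)$. Hence
\[
|\Ad(h^{-1})\xi|\leq Cd(x,\gamma^rx)\leq Cr\,d_\gamma(x).
\]
This proves tameness and the bounds in (J1). The other conditions hold exactly.
\end{proof}

\subsection{Computation at a hyperbolic cusp}
Let $M=\{(x,y):x\in\mathbb R^{n-1},\ y>0\}$ be hyperbolic space, oriented by $dx_1\cdots dx_{n-1}dy$, and let $V$ be the trivial line bundle. Let $\Gamma\subset\mathrm{Spin}(n,1)$ be a lattice with a cusp at $\infty$ whose stabilizer is unipotent, hence a lattice of translations. Let $\gamma\in\Gamma$ be the translation by $b\neq0$, so that $Z$ is this stabilizer. Choose $\chi$ supported within bounded distance of a finite-sided fundamental polyhedron.

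Fix $o\in M$, and let $\pi(g)\in\mathbb R^{n-1}$ be the horizontal coordinate of $go$. For $k=2q=n-2$, the formula
\[
c(g_0,\dots,g_k)=\det\big(\pi(g_1)-\pi(g_0),\dots,\pi(g_k)-\pi(g_0),\,b\big)
\]
defines a cocycle in $\mathscr C^k_\gamma(\Gamma)$.

\begin{proposition}\label{prop:cusp}
The cocycle $c$ is integrable, and
\[
\langle\Ind(D),\Phi(\tau_c)\rangle=\frac{q!}{(2\pi i)^{q+1}}\,\vol(\mathbb R^{n-1}/Z)\neq0 .
\]
\end{proposition}

\begin{proof}
The set $T_R$ is a horoball $\{y\geq y_R\}$. The supports of the $\chi_g$ that meet a given horoball at $\infty$ form finitely many $Z$-orbits, and within the horoball they satisfy $|x-\pi(g)|\leq Cy$. Hence $w_R=O(y^{n-2})$ on $T_R$. This is integrable against $y^{-n}dx\,dy$.

We have $s=1$, $|X|^2=|b|^2/y^2$ and $X^\flat=|X|^2\vartheta$, where $\vartheta=b\cdot dx/|b|^2$. With $u_\beta=e^{-\beta|X|^2}$,
\[
e^{\beta\left(\frac{dX^\flat}{2\pi i}-|X|^2\right)}=u_\beta+\frac1{2\pi i}\,\vartheta\wedge du_\beta .
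\]
The first term contributes nothing in the limit, by dominated convergence. The second term meets only the degree zero part of $AS_{1,X}(D)$, which is $1+O(|X|)$. The function $|X|\,|\vartheta\wedge du_\beta|$ is uniformly bounded and tends to zero pointwise, so the $O(|X|)$ may be dropped.

The form $\Psi(c)\wedge\vartheta$ is closed. The function $u_\beta$ tends to $1$ as $y\to\infty$, and it tends to $0$ on the boundary of $S$ as $\beta\to\infty$. Theorem \ref{thm:main} therefore gives
\[
\langle\Ind(D),\Phi(\tau_c)\rangle=\frac{c_q}{2\pi i}\int_{\mathbb R^{n-1}/Z}\Psi(c)\wedge\vartheta .
\]
Finally, $\Psi(c)=k!\,p^*\omega$, where $p=\sum_g\chi_g\,\pi(g)$ and $\omega$ is the constant form $\det(\,\cdot\,,\dots,\cdot\,,b)$. The map $p$ is $Z$-equivariantly homotopic to the horizontal projection, and $\omega\wedge\vartheta$ is the Euclidean volume form.
\end{proof}

\begin{remark}
{\rm The group $Z/\gamma^{\mathbb Z}$ has no complex cohomology above degree $n-2$. So $\tau_c$ is zero in the periodic cyclic cohomology of $\mathbb C\Gamma$, by Burghelea's computation \cite{Bu}. The cusp terms are therefore not detected by any pairing that factors through $HP^\bullet(\mathbb C\Gamma)$.

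For $n=2$ and $\gamma$ the $j$-th power of the positive generator of $Z$, Proposition \ref{prop:cusp} says that the delocalized trace of the index is $1/(2\pi ij)$. These numbers are the Fourier coefficients of the sawtooth function that appears as the parabolic term in the classical dimension formula for cusp forms.}
\end{remark}

\end{document}
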